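\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30mm,bottom=30mm,left=25mm,right=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{corA}{Corollary A$'$}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\e}{\varepsilon}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\bnu}{\bar{\nu}}

\begin{document}

\title[Porous medium and fast diffusion equations]{Capacity thresholds on initial measures\\
for porous medium and fast diffusion equations\\
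with a source or an absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N\ge 1$, $m>0$ and $p>\max\{1,m\}$.
We determine which nonnegative Radon measures are admissible initial data for
\[
\partial_tu=\Delta u^m\pm u^p\quad\textrm{in}\ \RN\times(0,T).
\]
The answer is given by the Bessel capacity of order $2/q$ and exponent $q/(q-1)$, where $q=p-m+1$.
With a source, domination of the measure by a small multiple of this capacity is sufficient for solvability, and domination by a large multiple is necessary.
This holds both locally and globally in time.
With an absorption, a solution exists if and only if the measure vanishes on the sets of zero capacity.
The two theorems of Baras and Pierre for $m=1$ thus extend to every $m>0$, and the admissible measures depend on $m$ and $p$ only through $p-m$.
The proofs rest on a barrier made of convex functions of the linear heat flow, on Jensen's inequality and monotone iteration, and on test functions whose dyadic pieces have individual lifetimes.
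\end{abstract}

\maketitle

\section{Introduction and main results}
This paper deals with the solvability of the Cauchy problem
\begin{equation}\label{S}
\begin{cases}
\partial_tu=\Delta u^m+u^p & \textrm{in}\ \RN\times (0,T),\\
u(\cdot,0)=\mu & \textrm{in}\ \RN,
\end{cases}
\end{equation}
and of its counterpart with an absorption,
\begin{equation}\label{Ab}
\begin{cases}
\partial_tu=\Delta u^m-u^p & \textrm{in}\ \RN\times (0,T),\\
u(\cdot,0)=\mu & \textrm{in}\ \RN.
\end{cases}
\end{equation}
Throughout, $N\ge1$, $m>0$, $p>\max\{1,m\}$, and all measures are nonnegative Radon measures on $\RN$.
Bounded initial data cause no difficulty.
For a singular $\mu$, the question is whether the diffusion spreads the mass quickly enough to keep $u^p$ integrable near $t=0$.

For $m=1$ both problems were settled by Baras and Pierre.
By \cite{BP84}, problem \eqref{Ab} is solvable exactly when $\mu$ charges no set of zero Bessel capacity $C_{2/p,p'}$.
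In \cite{BP85} the solvability of \eqref{S} is characterized by a dual inequality.
Up to constants, that inequality amounts to domination of $\mu$ by the same capacity; see \cite{AP91,MV95}, and \cite{DP26} for recent work.
These proofs use the linearity of the heat operator.
Explicit conditions in terms of balls or of integrability are given in \cite{W80,HI18,M21,MS21}.

Less is known for $m\ne1$.
Andreucci and DiBenedetto \cite{AD91} solved \eqref{S} for $m\ge 1$ with uniformly locally finite measures when $p<m+2/N$, and with sufficiently integrable functions otherwise.
The sharpest results known to us are those of Ishige, Miyake and Sato \cite{IMS}.
Above the exponent $m+2/N$ they read as follows.

\begin{proposition}\label{P:IMS}
Let $m\ge1$, $p>m+2/N$ and $R:=T^{(p-m)/(2(p-1))}$.
\begin{enumerate}
\item (Necessary condition) If \eqref{S} has a solution on $(0,T)$, then $\mu(B(x,r))\le Cr^{N-2/(p-m)}$ for $x\in\RN$ and $0<r<R$.
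\item (Sufficient condition) Let $1<a<N(p-m)/2$. If $\mu$ is a function and
\[
\sup_{x\in\RN,\ 0<r<R}r^{\frac{2}{p-m}}\Big(r^{-N}\int_{B(x,r)}\mu^a\,dy\Big)^{1/a}
\]
is small, then \eqref{S} has a solution on $(0,T)$.
\end{enumerate}
\end{proposition}

Logarithmic versions hold for $p=m+2/N$, and fast diffusion is treated in \cite{IM}.
These results identify the strongest admissible point singularity, but they do not characterize the admissible data.
Part (ii) requires a density, and the condition in (i) is not sufficient, as Section~\ref{Ex1} shows.

The situation for \eqref{Ab} is similar.
For $m\ge1$ a Dirac mass is admissible if and only if $p<m+2/N$ \cite{BF83,KP85}.
General measures were studied by Chasseigne \cite{C01} and by Bidaut-V\'eron and Nguyen \cite{BN16}.
The latter give a necessary and a sufficient capacitary condition, and the two capacities differ when $m\neq1$.
To our knowledge, the following two problems have remained open for $m\ne1$ and $p\ge m+2/N$:
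\begin{enumerate}
\item[(I)] characterize the measures $\mu$ for which \eqref{S} has a solution;
\item[(II)] characterize the measures $\mu$ for which \eqref{Ab} has a solution.
\end{enumerate}
We solve (I) up to a multiplicative constant, and (II) exactly, for all $m>0$.

We first fix some notation. Put
\[
q:=p-m+1>1,\qquad q':=\frac{q}{q-1},\qquad p':=\frac p{p-1}.
\]
Let $K(x,t):=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ and $S(t)\mu:=K(\cdot,t)*\mu$.
For $R>0$ set
\[
G_R(x):=\frac1{\Gamma(1/q)}\int_0^\infty s^{1/q-1}e^{-s/R^2}K(x,s)\,ds,
\]
\[
\Cp_R(E):=\inf\big\{\|f\|_{q'}^{q'}\ \big|\ f\ge0,\ G_R*f\ge1\ \textrm{on}\ E\big\}.
\]
Thus $G_1$ is the Bessel kernel of order $2/q$, and $\Cp_1$ is the Bessel capacity $C_{2/q,q'}$ of \cite{AH96}.
Define
\[
[\mu]_R:=\inf\big\{c>0\ \big|\ \mu(E)\le c\,\Cp_R(E)\ \textrm{for all compact}\ E\subset\RN\big\}\in[0,\infty].
\]
This quantity is nondecreasing in $R$, and we put $[\mu]_\infty:=\sup_{R>0}[\mu]_R$.

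\begin{definition}\label{D}
A nonnegative function $u\in L^p_{\rm loc}(\RN\times[0,T))$ is a solution of \eqref{S} on $(0,T)$ if
\begin{equation}\label{weak}
-\iint\big(u\,\partial_t\psi+u^m\Delta\psi\big)\,dxdt=\iint u^p\psi\,dxdt+\int\psi(\cdot,0)\,d\mu
\end{equation}
for all $\psi\in C_c^\infty(\RN\times[0,T))$.
It is a supersolution if \eqref{weak} holds with $\ge$ for all such $\psi\ge0$.
Solutions of \eqref{Ab} are defined by replacing $u^p$ with $-u^p$.
\end{definition}

Our first result answers (I).

\begin{maintheorem}[Source]\label{THA}
There are constants $0<c_*<C_*$, depending only on $N$, $m$ and $p$, such that the following hold for $0<T\le\infty$ and $R:=T^{(p-m)/(2(p-1))}$.
\begin{enumerate}
\item (Existence) If $[\mu]_R\le c_*$, then \eqref{S} has a solution on $(0,T)$. It is continuous for $t>0$ and satisfies $u\le t^{-1/(p-1)}$.
\item (Nonexistence) If $[\mu]_R>C_*$, then \eqref{S} has no solution, and no supersolution, on $(0,T)$.
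\end{enumerate}
\end{maintheorem}

Since $[\lambda\mu]_R=\lambda[\mu]_R$, and since $[\mu]_R$ depends on $m$ and $p$ only through $p-m$, the next statements follow at once.

\begin{corA}
\mbox{}
\begin{enumerate}
\item Consider \eqref{S} with the initial data $\lambda\mu$, $\lambda>0$.
It has a local solution for some $\lambda$ if and only if $[\mu]_R<\infty$ for some $R$.
It has a local solution for every $\lambda$ if and only if $[\mu]_R\to0$ as $R\to0$.
It has a global solution for some $\lambda$ if and only if $[\mu]_\infty<\infty$.
\item Let $\tilde m>0$ and $\tilde p>1$ satisfy $\tilde p-\tilde m=p-m$.
There is $c>0$, independent of $\mu$ and $T$, with the following property.
If \eqref{S} has a solution on $(0,T)$, then the problem with exponents $(\tilde m,\tilde p)$ and data $c\mu$ has a solution on $(0,T^{(\tilde p-1)/(p-1)})$.
\end{enumerate}
\end{corA}

\begin{remark}
\mbox{}
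\begin{enumerate}
\item Taking $\tilde m=1$, we see that \eqref{S} and the semilinear equation $\partial_tu=\Delta u+u^{p-m+1}$ have the same admissible measures, up to a constant factor.
\item A size restriction cannot be avoided. By Proposition~\ref{P:IMS}, the function $\lambda|x|^{-2/(p-m)}$ is admissible for small $\lambda$ and not for large $\lambda$. We do not determine the best values of $c_*$ and $C_*$.
\item Let $E$ be compact and let $R\to\infty$. If $p>m+2/N$, then $\Cp_R(E)$ decreases to the Riesz capacity of $E$. If $p\le m+2/N$, it decreases to $0$. The case $T=\infty$ therefore contains the known Fujita exponent $m+2/N$ (see \cite{G94}).
\item No lower bound on $m>0$ is imposed. In particular, the range $m\le(N-2)/N$ is included.
\end{enumerate}
\end{remark}

Our second result answers (II). It requires no growth condition on $\mu$ at infinity.

\begin{maintheorem}[Absorption]\label{THB}
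Problem \eqref{Ab} has a solution on $(0,T)$ for some $T>0$ if and only if
\begin{equation}\label{diffuse}
\mu(E)=0\quad\textrm{for every compact set $E$ with}\ \Cp_1(E)=0.
\end{equation}
In that case it has a solution on $(0,\infty)$.
\end{maintheorem}

We now describe the proofs.
The form of our barrier is suggested by a device of Miyamoto and Suzuki \cite[Theorem~3.1]{MS21}; see also \cite{RS13,HI18}.
They combine the linear heat flow with a convex function $J$ that is chosen separately from the nonlinearity.
This gives the supersolution $J^{-1}((1+\sigma)S(t)J(u_0))$, and they conclude by Jensen's inequality and monotone iteration.

For $m\neq1$ this supersolution is not available, because different values of $u$ diffuse at different speeds.
We work instead with the equation satisfied by $\int_0^tu^m$, and we turn the time of the heat flow into an integration variable.
The resulting barrier \eqref{w} is an integral of convex functions of $S(s)\nu$, where the measure $\nu$ dominates the initial data together with all the mass produced by the source.
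The gradient term in Jensen's inequality now has the unfavourable sign, and we control it by the Li--Yau inequality \cite{LY86}.
The barrier leads to a pointwise bound of $\int u^p\,dt$ by $(G_1*\nu)^q$, up to a lower order term.
A monotone iteration then produces $\nu$.

For nonexistence we use the test function method of \cite{BP84,BP85}.
A test function that is constant in shape and cut off on the parabolic time scale does not fit both $\partial_tu$ and $\Delta u^m$.
We split the capacitary potential into dyadic pieces and switch each piece off at a time that depends on its scale and on its height.
This is a concrete form of the trace method with two exponents of Lions and Peetre \cite{LP64}.

Several other ingredients are classical.
These are the comparison principle for the time-integrated equation (see \cite{P82,V07}), the scaling inequality of B\'enilan and Crandall \cite{BC81}, and the capacitary inequalities recalled in Proposition~\ref{P:cap}.
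The approximation scheme for \eqref{Ab} follows \cite{BP84}.
The new steps are Theorems~\ref{T:est} and \ref{T:test}.

The paper has six sections.
Section~2 contains two examples and the preliminary material.
In Section~3 we establish the pointwise estimate and prove Theorem~\ref{THA}~(i).
In Section~4 we construct the test functions and prove Theorem~\ref{THA}~(ii).
Theorem~\ref{THB} is proved in Section~5.
Section~6 gives a summary and some problems.

\section{Examples and preliminaries}
From now on $G:=G_1$, $\Cp:=\Cp_1$ and $[\nu]:=[\nu]_1$.
Functions are identified with the measures that they define.
The letter $C$ denotes constants depending only on $N$, $m$ and $p$, unless stated otherwise.
Both \eqref{S} and \eqref{Ab} are invariant under
\begin{equation}\label{scale}
u_R(x,t):=R^{\frac2{p-m}}u\big(Rx,R^{\frac{2(p-1)}{p-m}}t\big),\qquad \mu_R(E):=R^{\frac2{p-m}-N}\mu(RE).
\end{equation}
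Since $\Cp_R(RE)=R^{N-2/(p-m)}\Cp(E)$, we have $[\mu_R]=[\mu]_R$.
The compact null sets of $\Cp_R$ do not depend on $R$, because the kernels $G_R$ are comparable on bounded sets.

\subsection{Example 1. Measures on $d$-dimensional sets}\label{Ex1}
Let $0\le d<N$.
Let $\mu\ne0$ have compact support, and suppose that $\mu(B(x,r))$ is comparable to $r^d$ for $x\in\operatorname{supp}\mu$ and $0<r<1$.
The surface measure of a compact submanifold is an example.

\begin{theorem}
For such a measure, each of \eqref{S} and \eqref{Ab} has a local solution if and only if $p<m+2/(N-d)$.
\end{theorem}

\begin{proof}
Put $\gamma:=d-N+2/(p-m)$.
If $\gamma\le0$, then $\operatorname{supp}\mu$ has zero capacity by \cite[Theorem~5.1.9]{AH96}, and neither problem is solvable.

Let $\gamma>0$, let $R\le1$, and let $\sigma$ be the restriction of $\mu_R$ to a compact set $E$.
With constants depending also on $\mu$, we have $\sigma(B(x,r))\le CR^\gamma r^d$ for $r\le1$.
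Proposition~\ref{P:cap}~(ii) below gives $\|G*\sigma\|_q^q\le CR^{\gamma(q-1)}\sigma(E)$.
H\"older's inequality gives $\sigma(E)\le\Cp(E)^{1/q'}\|G*\sigma\|_q$.
Hence $[\mu]_R\le CR^\gamma$, and Theorems~\ref{THA} and \ref{THB} apply.
\end{proof}

When $d>0$ and $p=m+2/(N-d)$, small multiples of $\mu$ satisfy the condition in Proposition~\ref{P:IMS}~(i).
Nevertheless no positive multiple of $\mu$ is admissible.

\subsection{Example 2. Critical integrability}
Let $u_0\ge0$, and suppose that either
\[
p>m+\frac2N,\quad u_0\in L^{N(p-m)/2}(\RN),\qquad\textrm{or}\qquad p=m+\frac2N,\quad u_0[\log(e+u_0)]^{N/2}\in L^1(\RN).
\]
By \cite{W80} and \cite{M21}, the equation $\partial_tu=\Delta u+u^q$ is locally solvable for every multiple of $u_0$.
By Corollary~A$'$, so is \eqref{S}.
In the same way, every integrability condition of \cite{MS21} for $f(u)=u^q$ that is stable under multiplication by constants carries over to all $m>0$.

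\subsection{Preliminaries}
We use three known results on Bessel capacities.

\begin{proposition}\label{P:cap}
Let $\nu$ be a measure.
\begin{enumerate}
\item $[(G*\nu)^q]\le C[\nu]^q$.
\item $\displaystyle\|G*\nu\|_q^q\le C\int_\RN\int_0^1r^2\Big(\frac{\nu(B(x,r))}{r^N}\Big)^{q-1}\frac{dr}r\,d\nu(x)$.
\item If $\nu$ satisfies \eqref{diffuse}, then $\nu$ is the limit of a nondecreasing sequence of compactly supported measures $\nu_k$ with $G*\nu_k\in L^q(\RN)$.
\end{enumerate}
\end{proposition}

Part (i) is the theorem of Maz'ya and Verbitsky \cite{MV95}.
The uniform constant already follows from the qualitative statement that $[\nu]<\infty$ implies $[(G*\nu)^q]<\infty$.
Otherwise one could add up measures $\nu_k$ with $[\nu_k]\le2^{-k}$ and $[(G*\nu_k)^q]\ge k$.
Part (ii) is Wolff's inequality \cite[Theorem~4.5.2]{AH96}.
It is elementary when $2/(q-1)>N$, since $G$ then belongs to $L^q$ and decays exponentially.
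Part (iii) is due to Feyel and de la Pradelle \cite{FP77}; see also \cite{BP84b}.

Put $\Phi(x):=\exp(-\sqrt{1+|x|^2})$ and $\Phi_j(x):=2^{jN}\Phi(2^jx)$ for $j\ge0$.

\begin{lemma}\label{L:cap}
\mbox{}
\begin{enumerate}
\item We have $[1]\le1$, and $\|S(s)\nu\|_\infty\le C_0[\nu]s^{-1/(q-1)}$ for $0<s\le1$.
\item Let $E$ be compact and $M>\Cp(E)$. There are finitely many nonnegative $f_j\in L^{q'}(\RN)$, $j\ge0$, such that
\[
\sum_j4^{-j}\Phi_j*f_j\ge1\ \ \textrm{on}\ E,\qquad\sum_j4^{-j}\|f_j\|_{q'}^{q'}\le CM.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\|G*f\|_{q'}\le\|f\|_{q'}$, we have $|E|\le\Cp(E)$.
Let $r\le1$.
Testing with a multiple of $r^{-2/q}1_{B(x,2r)}$ shows that the closed ball of radius $r$ has capacity at most $Cr^{N-2/(q-1)}$.
It remains to use $\|S(s)\nu\|_\infty\le Cs^{-N/2}\sup_x\nu(B(x,\sqrt s))$.

(ii) Let $c(E)$ be the infimum of the second sum over all infinite sequences that satisfy the first inequality.
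This is the $L^{q'}$-capacity associated with the kernel $\Phi_j(x-y)$ on $\RN\times\{0,1,\dots\}$, where the index $j$ has weight $4^{-j}$.
By the duality theorem \cite[Theorem~2.5.1]{AH96}, the numbers $c(E)^{1/q'}$ and $\Cp(E)^{1/q'}$ are the suprema of $\sigma(E)$ over the measures $\sigma$ on $E$ with
\[
\sum_j4^{-j}\|\Phi_j*\sigma\|_q^q\le1\qquad\textrm{and}\qquad\|G*\sigma\|_q\le1,
\]
respectively.
For $2^{-j-1}\le r\le2^{-j}$ we have
\[
\int\Big(\frac{\sigma(B(x,r))}{r^N}\Big)^{q-1}d\sigma\le C\int\Phi_j*(\Phi_j*\sigma)^{q-1}d\sigma=C\|\Phi_j*\sigma\|_q^q.
\]
Proposition~\ref{P:cap}~(ii) thus gives $\|G*\sigma\|_q^q\le C\sum_j4^{-j}\|\Phi_j*\sigma\|_q^q$, and so $c(E)\le C\Cp(E)$.
The partial sums of $\sum_j4^{-j}\Phi_j*f_j$ are continuous and nondecreasing.
Hence one of them exceeds $1/2$ on $E$, and we double it.
\end{proof}

For a measure $\nu$ write $h(x,s):=[S(s)\nu](x)$.
With $\e:=1/(2q)$, we define
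\begin{equation}\label{H}
H_\nu(x,\tau):=\frac1\tau\int_0^{\min\{\tau,1\}}h(x,s)\,ds+\sup_{\tau\le s\le1}\Big(\frac s\tau\Big)^\e h(x,s),\qquad\tau>0.
\end{equation}
The last term is $0$ when $\tau>1$.

\begin{lemma}\label{L:H}
For every $x\in\RN$ we have $\int_0^\infty H_\nu(x,\tau)^q\,d\tau\le C(G*\nu)(x)^q$.
\end{lemma}

\begin{proof}
Since $s^{N/2}h(x,s)$ is nondecreasing in $s$,
\begin{equation}\label{harn}
h(x,s)\le2^{N/2}h(x,s')\quad\textrm{for}\ s\le s'\le2s.
\end{equation}
The $q$-th power of the last term of \eqref{H} is therefore at most $C\tau^{-1/2}\int_\tau^2s^{-1/2}h^q\,ds$.
We apply Fubini's theorem to this term and Hardy's inequality to the first term of \eqref{H}.
This gives $\int_0^\infty H_\nu^q\,d\tau\le C\int_0^2h^q\,ds$.
Using \eqref{harn} twice more, we obtain
\[
\Big(\int_0^2h^q\,ds\Big)^{1/q}\le C\sum_{j\ge-1}2^{-j/q}h(x,2^{-j})\le C\int_0^4s^{1/q-1}h\,ds\le C(G*\nu)(x).\qedhere
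\]
\end{proof}

We call a function on $\RN$ or on $\RN\times[0,T]$ \emph{regular} if it is smooth, it is bounded together with each of its derivatives, and its infimum is positive.
Let $\kappa\in\{-1,0,1\}$.
For regular initial data, the equation
\begin{equation}\label{kappa}
\partial_tu=\Delta u^m+\kappa u^p
\end{equation}
is uniformly parabolic on bounded time intervals as long as $u$ stays bounded.
By the classical theory \cite{LSU}, it has a unique regular solution, which can be continued as long as it is bounded.
The comparison principle holds between regular sub- and supersolutions.
Moreover, a family of such solutions that is locally uniformly bounded in $\RN\times(0,T)$ is locally equicontinuous there \cite{D83,S83}.

The next lemma is the inequality of \cite{BC81}.

\begin{lemma}\label{L:BC}
If $v$ is the regular solution of $\partial_tv=\Delta v^m$ with regular initial data, then $v(x,t)^m\le Ct^{-1}\int_0^{2t}v(x,s)^m\,ds$.
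\end{lemma}

\begin{proof}
For $\lambda\ge1$, comparison gives $v(x,t)\le\lambda v(x,\lambda^{m-1}t)$.
Hence $v(x,t)\le Cv(x,s)$ for $s\in[t,2t]$ if $m>1$, and for $s\in[t/2,t]$ if $m<1$.
For $m=1$ we use \eqref{harn}.
\end{proof}

\section{Existence}
The central result of this section is a pointwise estimate in terms of the linear heat flow.

\begin{theorem}\label{T:est}
There are constants $C_1,\delta_0>0$ with the following property.
Let $0<T\le1$ and $\kappa\in\{0,1\}$.
Let $u$ be a regular solution of \eqref{kappa} on $[0,T]$, and let $\nu$ be a regular function such that
\begin{equation}\label{hyp}
\kappa\,t\,u^{p-1}\le1\ \ \textrm{in}\ \RN\times[0,T],\qquad u(\cdot,0)+\kappa\int_0^Tu^p\,dt\le\nu\ \ \textrm{in}\ \RN.
\end{equation}
\begin{enumerate}
\item For every $\Lambda\ge\|S(1)\nu\|_\infty$ and $x\in\RN$,
\[
\int_0^Tu(x,t)^p\,dt\le C_1T\Lambda^p+C_1\int_0^\infty\big(H_\nu(x,\tau)-\Lambda\big)_+^q\,d\tau.
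\]
\item If $\kappa=1$ and $\|S(s)\nu\|_\infty\le\delta_0s^{-1/(q-1)}$ for $0<s\le1$, then $t\,u^{p-1}\le1/2$ in $\RN\times[0,T]$.
\end{enumerate}
\end{theorem}

We first construct the barrier.

\begin{lemma}\label{L:bar}
Let $\nu$ be regular, $\lambda\ge\|S(1)\nu\|_\infty$ and $\tau>0$.
There is a bounded nonnegative function $w\in C^2(\RN)$ such that $\Delta w+\nu\le C\lambda$ in $\RN$, and such that $w(x)\le\tau\lambda$ at every point where $H_\nu(x,\tau)\le\lambda$.
\end{lemma}

\begin{proof}
If $\tau\ge1$, take $w:=\int_0^1h\,ds$, for which $\Delta w+\nu=h(\cdot,1)\le\lambda$.

Let $\tau<1$.
Fix a convex function $J\in C^2[0,\infty)$ with $J=0$ on $[0,1]$ and $J'=1$ on $[2,\infty)$.
Put $\theta(s):=\lambda(\tau/s)^\e$, $z:=h/\theta$ and
\begin{equation}\label{w}
w:=\int_0^\tau S(s)\nu\,ds+\int_\tau^1\theta(s)\,J\Big(\frac{S(s)\nu}{\theta(s)}\Big)\,ds.
\end{equation}
If $H_\nu(x,\tau)\le\lambda$, then $z(x,s)\le1$ for $\tau\le s\le1$.
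The second integral then vanishes at $x$, and $w(x)\le\tau\lambda$.

The Li--Yau inequality states that $|\nabla h|^2\le h\,\partial_sh+Nh^2/(2s)$.
In $\RN$ it is the Cauchy--Schwarz inequality applied to the Gaussian representation of $h$.
Since $J''\ge0$,
\[
\Delta\big(\theta J(z)\big)=J'(z)\partial_sh+J''(z)\frac{|\nabla h|^2}\theta\le\big(J'(z)+zJ''(z)\big)\partial_sh+\frac{N\theta}{2s}z^2J''(z).
\]
On the other hand,
\[
\partial_s\big(hJ'(z)\big)=\big(J'(z)+zJ''(z)\big)\partial_sh+\frac{\e\theta}sz^2J''(z).
\]
The function $z^2J''(z)$ is nonnegative and bounded, so $\Delta(\theta J(z))\le\partial_s(hJ'(z))+C\theta/s$.
We integrate over $[\tau,1]$, and use $0\le J'\le1$ and $\int_\tau^1\theta\,ds/s\le\lambda/\e$.
This gives
\[
\Delta w+\nu\le h(\cdot,\tau)\Big(1-J'\Big(\frac{h(\cdot,\tau)}\lambda\Big)\Big)+h(\cdot,1)+C\lambda\le2\lambda+\lambda+C\lambda.\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T:est}]
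Fix $t\in(0,T]$.
Let $v$ be the regular solution of $\partial_sv=\Delta v^m$ with $v(\cdot,0)=u(\cdot,t/2)$.

\emph{Step 1: removing the source.}
By \eqref{hyp}, $u$ is a subsolution of $\partial_sU=\Delta U^m+(2/t)U$ on $[t/2,t]$.
The function
\[
e^{2s/t}v(x,a(s)),\qquad a(s):=\int_0^se^{2(m-1)y/t}\,dy,
\]
solves this equation.
Hence $u(x,t)\le e\,v(x,t_1)$, where $t_1:=a(t/2)$ is a fixed multiple of $t$.
By Lemma~\ref{L:BC},
\begin{equation}\label{uV}
u(x,t)^m\le\frac CtV(x),\qquad V(x):=\int_0^{2t_1}v(x,s)^m\,ds.
\end{equation}

\emph{Step 2: comparison for the time-integrated equation.}
Let $L>0$, and let $w\in C^2(\RN)$ be bounded and nonnegative with $\Delta w+\nu\le L$.
We claim that
\begin{equation}\label{Vw}
V\le w+CtL^m.
\end{equation}
Let $\tilde u(\cdot,s)$ equal $u(\cdot,s)$ for $s\le t/2$ and $v(\cdot,s-t/2)$ for $s\ge t/2$.
Put $W(\cdot,s):=\int_0^s\tilde u^m$.
Integrating the equations in time and using \eqref{hyp}, we obtain $\Delta W\ge\tilde u-\nu$.
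Thus $Z:=W-w-L^ms$ satisfies
\[
\Delta Z\ge\tilde u-L,\qquad\partial_sZ=\tilde u^m-L^m=b\,(\tilde u-L)\le b\,\Delta Z.
\]
Here $b:=m\int_0^1(y\tilde u+(1-y)L)^{m-1}dy$ is positive and bounded.
The function $Z$ is bounded on bounded time intervals, and $Z(\cdot,0)\le0$.
By the maximum principle $Z\le0$.
Since $V\le W(\cdot,t/2+2t_1)$, this proves \eqref{Vw}.

\emph{Step 3: proof of (i).}
Let $\lambda\ge\Lambda$, and use the function $w$ of Lemma~\ref{L:bar} with $\tau=t\lambda^{m-1}$.
Then $\tau\lambda=t\lambda^m$.
By \eqref{uV} and \eqref{Vw} there is a constant $C_2$ such that
\[
H_\nu(x,t\lambda^{m-1})\le\lambda\quad\textrm{implies}\quad u(x,t)\le C_2\lambda.
\]
This holds for every $t\in(0,T]$.
Therefore, for $\lambda\ge\Lambda$,
\[
\big|\{t\in(0,T]\mid u(x,t)>C_2\lambda\}\big|\le\lambda^{1-m}\big|\{\tau>0\mid H_\nu(x,\tau)>\lambda\}\big|.
\]
For $\lambda\le2\Lambda$ we bound the left hand side by $T$ instead.
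We multiply by $\lambda^{p-1}$ and integrate.
Since $p-m=q-1$,
\[
\int_0^Tu(x,t)^p\,dt\le CT\Lambda^p+C\int_{2\Lambda}^\infty\lambda^{q-1}\big|\{\tau\mid H_\nu(x,\tau)>\lambda\}\big|\,d\lambda.
\]
Part (i) follows, because $H_\nu\le2(H_\nu-\Lambda)$ wherever $H_\nu>2\Lambda$.

\emph{Step 4: proof of (ii).}
Let $0<\eta<1$, and put
\[
U:=t^{-1/(p-1)}\ge1,\qquad\tau:=\eta\,tU^{m-1}=\eta\,U^{1-q}\le1,\qquad L:=\delta_0\tau^{-1/(q-1)}=\delta_0\eta^{-1/(q-1)}U.
\]
Then $h(\cdot,s)\le L$ for $s\ge\tau$.
Hence $w:=\int_0^\tau h\,ds$ satisfies $\Delta w+\nu\le L$ and $S(\tau)w\le\tau L$.
By \eqref{hyp} we also have $-\Delta V=v(\cdot,0)-v(\cdot,2t_1)\le CU$.
Together with \eqref{Vw}, this gives
\[
V\le S(\tau)V+C\tau U\le\tau L+CtL^m+C\tau U.
\]
By \eqref{uV},
\[
u(x,t)^m\le C\big(\eta+\eta\,L/U+(L/U)^m\big)U^m.
\]
Choosing first $\eta$ and then $\delta_0$ small, we obtain $u(x,t)\le2^{-1/(p-1)}U$.
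\end{proof}

Let $\eta_n\ge0$ be smooth mollifiers of integral one, whose supports lie in the unit ball and shrink to the origin.
The next lemma rules out a concentration of $u^p$ at the initial time.

\begin{lemma}\label{L:ui}
Let $\bnu$ be a measure such that $S(1)\bnu$ is bounded and $G*\bnu\in L^q_{\rm loc}(\RN)$.
Suppose that $u_n$ satisfies the hypotheses of Theorem~\ref{T:est} with $T=1$ and $\nu=\eta_n*\bnu$.
Then, for every ball $B$,
\[
\lim_{T\to0}\ \sup_n\int_0^T\!\!\int_Bu_n^p\,dxdt=0.
\]
\end{lemma}

\begin{proof}
By \eqref{H} we have $H_{\eta_n*\bnu}(\cdot,\tau)\le\eta_n*H_{\bnu}(\cdot,\tau)$.
Let $B'$ be the $1$-neighbourhood of $B$, and let $\Lambda\ge\|S(1)\bnu\|_\infty$.
Theorem~\ref{T:est}~(i) and Jensen's inequality give
\[
\int_0^T\!\!\int_Bu_n^p\,dxdt\le C_1T\Lambda^p|B|+C_1\int_{B'}\int_0^\infty(H_{\bnu}-\Lambda)_+^q\,d\tau dx.
\]
By Lemma~\ref{L:H} and dominated convergence, the last term tends to $0$ as $\Lambda\to\infty$.
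We let $T\to0$ and then $\Lambda\to\infty$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{THA}~(i)]
First let $T<\infty$.
By \eqref{scale} we may assume that $T=R=1$.
Suppose that $[\mu]\le\delta$, where $\delta>0$ is small.
By Lemma~\ref{L:H} there is $C_3$ such that $C_1\int_0^\infty H_\nu^q\,d\tau\le C_3(G*\nu)^q$ for every $\nu$.
Define
\[
\rho_0:=0,\qquad\rho_{k+1}:=C_3\big(G*(\mu+2\delta+\rho_k)\big)^q.
\]
This sequence is nondecreasing.
If $[\rho_k]\le\delta$, then Proposition~\ref{P:cap}~(i) and Lemma~\ref{L:cap}~(i) give $[\rho_{k+1}]\le C(4\delta)^q\le\delta$, provided that $\delta$ is small.
Hence $\rho_k$ increases to a locally integrable function $\rho$, and
\[
\bnu:=\mu+2\delta+\rho\quad\textrm{satisfies}\quad\rho=C_3(G*\bnu)^q,\qquad[\bnu]\le4\delta.
\]
The functions $\nu_n:=\eta_n*\bnu$ are regular.
Put $\Lambda:=4C_0\delta$.
By Jensen's inequality and Lemma~\ref{L:cap}~(i),
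\begin{equation}\label{nun}
C_3(G*\nu_n)^q\le\eta_n*\rho,\qquad\|S(s)\nu_n\|_\infty\le\Lambda s^{-1/(q-1)}\quad(0<s\le1).
\end{equation}
Since $p>1$, we can fix $c_*=\delta$ so small that also $\Lambda\le\delta_0$ and $C_1\Lambda^p\le\delta/2$.

Let $0<\e_n\le\delta$ and $\e_n\to0$.
Let $u_n$ be the regular solution of \eqref{kappa} with $\kappa=1$ and initial data $\eta_n*\mu+\e_n$.
Let $T_n$ be the supremum of the times $T'\le1$ such that $u_n$ exists on $[0,T']$ and satisfies
\begin{equation}\label{boot}
t\,u_n^{p-1}\le1\ \ \textrm{on}\ [0,T'],\qquad\int_0^{T'}u_n^p\,dt\le\delta+\eta_n*\rho.
\end{equation}
Clearly $T_n>0$.
The first inequality keeps $u_n$ bounded up to $T_n$, so $u_n$ exists beyond $T_n$.
Now \eqref{boot} implies \eqref{hyp} with $\nu=\nu_n$.
By Theorem~\ref{T:est} and \eqref{nun},
\[
t\,u_n^{p-1}\le\frac12\ \ \textrm{on}\ [0,T_n],\qquad\int_0^{T_n}u_n^p\,dt\le\frac\delta2+\eta_n*\rho.
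\]
Since $u_n$ and $\partial_tu_n$ are bounded, \eqref{boot} then persists slightly beyond $T_n$.
Hence $T_n=1$.

By equicontinuity, a subsequence of $u_n$ converges locally uniformly in $\RN\times(0,1)$ to a continuous function $u\le t^{-1/(p-1)}$.
By Lemma~\ref{L:ui} and Fatou's lemma, the convergence also holds in $L^p_{\rm loc}(\RN\times[0,1))$.
Since $p>\max\{1,m\}$ and $\eta_n*\mu+\e_n\to\mu$ weakly, we can pass to the limit in \eqref{weak}.

Finally, let $T=\infty$, and take the solutions $u_n$ with initial data $\eta_n*\mu+1/n$.
For each fixed $R$ and all large $n$, the rescaled functions $(u_n)_R$ are of the type just considered, and $[\mu_R]\le c_*$.
A diagonal subsequence converges to a global solution.
\end{proof}

\section{Nonexistence}
Put $\ell:=p/(p-m)$.
The necessary conditions come from the following test functions.

\begin{theorem}\label{T:test}
Let $E$ be compact and $M>\Cp(E)$.
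There is $\varphi\in C_c^\infty(\RN\times[0,1))$ such that $0\le\varphi\le1$, $\varphi(\cdot,0)=1$ on $E$, $\varphi=0$ for $t\ge1/2$, and
\[
\iint\Big(|\partial_t\varphi|^{p'}+\big(\varphi+|\nabla\varphi|+|\nabla\varphi|^2+|\Delta\varphi|\big)^\ell\Big)\,dxdt\le CM.
\]
\end{theorem}

Before proving this theorem, we derive the nonexistence statement from it.

\begin{proof}[\bf Proof of Theorem~\ref{THA}~(ii)]
It suffices to treat $T<\infty$, and by \eqref{scale} we may assume that $T=R=1$.
Let $u$ be a supersolution.
Let $E$, $M$ and $\varphi$ be as in Theorem~\ref{T:test}, and put $\psi:=\varphi^k$ with a fixed integer $k\ge\max\{p',2\ell\}$.
Then
\[
|\partial_t\psi|\le C\psi^{1/p}|\partial_t\varphi|,\qquad|\Delta\psi|\le C\psi^{m/p}\big(|\Delta\varphi|+|\nabla\varphi|^2\big).
\]
By Definition~\ref{D} and Young's inequality,
\[
\mu(E)+\iint u^p\psi\le\iint\big(u|\partial_t\psi|+u^m|\Delta\psi|\big)\le\iint u^p\psi+CM.
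\]
Since $\iint u^p\psi$ is finite, $\mu(E)\le CM$.
Letting $M\downarrow\Cp(E)$, we obtain $[\mu]\le C_*$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T:test}]
Put $\beta:=(1-m)/(p-m)$. Then
\begin{equation}\label{exp}
\beta<1,\qquad\ell+\beta=q',\qquad(1-\beta)p'=\ell.
\end{equation}

\emph{Step 1: construction.}
Take the functions $f_j$ of Lemma~\ref{L:cap}~(ii), omitting those that vanish identically.
Put
\[
a_j:=\Phi_j*f_j,\qquad b_j:=\frac{a_j}{1+4^{-j}a_j}.
\]
The functions $b_j$ are smooth and positive, they tend to $0$ at infinity, and $b_j\le4^j$.
The function $y\mapsto y/(1+y)$ is increasing and subadditive, and $\|a_j\|_{q'}\le C\|f_j\|_{q'}$.
Hence
\begin{equation}\label{bj}
\sum_j4^{-j}b_j\ge\frac12\ \ \textrm{on}\ E,\qquad\sum_j4^{-j}\|b_j\|_{q'}^{q'}\le CM.
\end{equation}
Since $|\nabla\Phi|+|D^2\Phi|\le C\Phi$, we also have $|\nabla\log b_j|\le C2^j$ and $|D^2\log b_j|\le C4^j$.

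Fix a smooth function $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1/2]$, $\chi=0$ on $[1,\infty)$ and $|\chi'|^2\le C\chi$.
Fix also a smooth function $\omega:[0,\infty)\to[0,1]$ with $\omega=0$ on $[0,1/4]$ and $\omega=1$ on $[1/2,\infty)$.
For a small constant $c_0\in(0,1/2)$, define
\[
T_j(x):=c_04^{-j}b_j(x)^\beta,\qquad\zeta(x,t):=\sum_j4^{-j}b_j(x)\,\chi\Big(\frac t{T_j(x)}\Big),\qquad\varphi:=\omega(\zeta).
\]
By \eqref{bj}, $\varphi(\cdot,0)=1$ on $E$.
Since $b_j\to0$ at infinity, $\varphi$ vanishes for large $|x|$.

We check that $\varphi=0$ for $t\ge1/2$.
If $\beta\ge0$, then $T_j\le c_04^{-j(1-\beta)}<1/2$, so $\zeta=0$ there.
If $\beta<0$ and $T_j(x)\ge t\ge1/2$, then $b_j(x)\le(2c_0)^{1/|\beta|}$.
Thus $\zeta\le1/4$ for $t\ge1/2$, provided that $c_0$ is small.

\emph{Step 2: derivatives.}
Put
\[
A(x,t):=\sum_{j:\ T_j(x)\ge t}b_j(x),\qquad B(x,t):=\sum_{j:\ t\le T_j(x)\le2t}b_j(x)^{1-\beta}.
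\]
The bounds for the derivatives of $\log b_j$ give
\[
\zeta\le A,\qquad|\partial_t\zeta|\le CB,\qquad|\Delta\zeta|\le CA,\qquad|\nabla\zeta|\le C\sum_j2^{-j}b_j\,\chi(t/T_j)^{1/2}.
\]
By the Cauchy--Schwarz inequality, $|\nabla\zeta|^2\le C\zeta A$.
The derivatives of $\omega$ are supported in $[1/4,1/2]$, and $A\ge1/4$ on the support of $\varphi$.
Hence
\begin{equation}\label{AB}
|\partial_t\varphi|\le CB,\qquad\varphi+|\nabla\varphi|+|\nabla\varphi|^2+|\Delta\varphi|\le CA.
\end{equation}

\emph{Step 3: summation.}
Fix $x$ and $t>0$, and put
\[
X:=\max\big\{b_j\,(T_j/t)^{1/(2\ell)}\ \big|\ T_j\ge t\big\},
\]
with $X:=0$ if there is no such $j$.
For integers $k$ and $i\ge0$, consider the indices $j$ with
\[
2^k\le b_j<2^{k+1},\qquad2^it\le T_j<2^{i+1}t.
\]
Since $4^{-j}=c_0^{-1}T_jb_j^{-\beta}$, there are at most $C$ of them.
There are none unless $2^k\le2^{-i/(2\ell)}X$.
Summing geometric series in $k$ and $i$, and using $1-\beta>0$, we obtain $A\le CX$ and $B\le CX^{1-\beta}$.
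By \eqref{exp},
\[
A^\ell+B^{p'}\le CX^\ell\le C\sum_{j:\ T_j\ge t}b_j^\ell\,(T_j/t)^{1/2}.
\]
We integrate in $t$ and use \eqref{exp} again:
\[
\int_0^\infty\big(A^\ell+B^{p'}\big)\,dt\le C\sum_jb_j^\ell\,T_j\le C\sum_j4^{-j}b_j^{q'}.
\]
Integrating in $x$, we conclude by \eqref{bj} and \eqref{AB}.
\end{proof}

\section{The equation with absorption}

\begin{proof}[\bf Proof of Theorem~\ref{THB}]
\emph{Necessity.}
By \eqref{scale} we may assume that $u$ is a solution on $(0,1)$.
Let $E$ be compact with $\Cp(E)=0$, and let $\varphi_n$ be given by Theorem~\ref{T:test} with $M=1/n$.
Fix $\xi\in C_c^\infty(\RN)$ with $0\le\xi\le1$ and $\xi=1$ on $E$.
The functions $\psi_n:=\xi\varphi_n$ are supported in a fixed compact subset of $\RN\times[0,1)$, and
\[
\mu(E)\le\iint u^p\psi_n+\iint u|\partial_t\psi_n|+\iint u^m|\Delta\psi_n|.
\]
We have $\partial_t\psi_n\to0$ in $L^{p'}$ and $\Delta\psi_n\to0$ in $L^\ell$.
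The last two integrals therefore tend to $0$ by H\"older's inequality.
So does the first, because $0\le\psi_n\le1$ and $\psi_n\to0$ in measure.
Hence $\mu(E)=0$.

\emph{Sufficiency.}
Let $\mu_k\uparrow\mu$ be given by Proposition~\ref{P:cap}~(iii).
Let $u_{k,n}$ and $v_{k,n}$ be the regular solutions of \eqref{kappa} with $\kappa=-1$ and $\kappa=0$, respectively, and with initial data $\eta_n*\mu_k+1/n$.
Both are global.
By comparison,
\[
u_{k,n}\le u_{k+1,n},\qquad u_{k,n}\le v_{k,n},\qquad u_{k,n}\le((p-1)t)^{-1/(p-1)}.
\]
By equicontinuity and a diagonal argument, there is one subsequence of $n$ along which $u_{k,n}\to u_k$ locally uniformly in $\RN\times(0,\infty)$ for every $k$.
For fixed $k$, Lemma~\ref{L:ui} applies to $v_{k,n}$ with $\bnu=\mu_k+1$.
Hence $u_{k,n}\to u_k$ in $L^p_{\rm loc}(\RN\times[0,\infty))$.
Thus $u_k$ solves \eqref{Ab} with initial data $\mu_k$, and $u_k\le u_{k+1}$.

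Let $\phi\in C_c^\infty(\RN\times[0,\infty))$ with $0\le\phi\le1$, and put $\psi:=\phi^i$ with an integer $i\ge\max\{p',2\ell\}$.
As in Section~4, Young's inequality gives
\[
\iint u_k^p\psi=\int\psi(\cdot,0)\,d\mu_k+\iint\big(u_k\partial_t\psi+u_k^m\Delta\psi\big)
\le\int\psi(\cdot,0)\,d\mu+\frac12\iint u_k^p\psi+C(\phi).
\]
Therefore $u_k$ is bounded in $L^p_{\rm loc}(\RN\times[0,\infty))$.
By monotone convergence it converges in this space, and its limit solves \eqref{Ab} with initial data $\mu$.
\end{proof}

\section{Summary and problems}
For all $m>0$ and $p>\max\{1,m\}$, a single capacity governs the initial data of $\partial_tu=\Delta u^m\pm u^p$.
It is the capacity that belongs to the semilinear exponent $q=p-m+1$.
Theorem~\ref{THA} treats the source, and Theorem~\ref{THB} treats the absorption.
Both existence proofs come from Theorem~\ref{T:est}, and both nonexistence proofs come from Theorem~\ref{T:test}.

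Theorem~\ref{THA} does not decide solvability when $c_*<[\mu]_R\le C_*$.
For $m=1$ the dual inequality of \cite{BP85} has an exact constant.

\begin{problem}
Is there a criterion for \eqref{S} with an exact constant when $m\ne1$?
\end{problem}

We have not addressed uniqueness.

\begin{problem}
Is the solution in Theorem~\ref{THA}~(i) unique among the solutions for which $t^{1/(p-1)}u$ is sufficiently small?
\end{problem}

Our barrier acts on the time-integrated equation, in which the Laplacian appears linearly.
This structure is absent for diffusions that are nonlinear in the gradient.
In the stationary case such equations were treated by Phuc and Verbitsky \cite{PV08}.

\begin{problem}
Do the analogues of Theorems~\ref{THA} and \ref{THB} hold for $\partial_tu=\operatorname{div}(|\nabla u|^{r-2}\nabla u)\pm u^p$?
Scaling suggests the Bessel capacity $C_{r/q,q'}$ with $q=p-r+2$.
\end{problem}

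\end{document}
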